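\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Pro}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Nota}{Notation}[section]
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\mf}{\mathfrak}
\newcommand{\wtd}{\widetilde}
\newcommand{\tExp}{\widetilde{\mathrm{Exp}}\,}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}

\title{Cut locus of non-simply connected symmetric spaces via interior points of the Cartan polyhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of L.~Yang's theorem on the cut locus of a non-simply connected, compact and irreducible Riemannian symmetric space. The proof uses neither the simply connected case, nor the structure of the fundamental group, nor the affine Weyl group.
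\end{abstract}

\section{Introduction}

Fix a point $p$ of a compact connected Riemannian manifold $M$ with distance function $d$. Call a vector $X\in T_pM$ \textit{minimizing} if $d(p,\exp_pX)=|X|$. The minimizing vectors form a closed set $\mf S(p)$. The \textit{cut locus} $C(p)\subset T_pM$ consists of those $X\in\mf S(p)$ such that $tX\notin\mf S(p)$ for all $t>1$. When $M$ is homogeneous, the least and the greatest length of a vector in $C(p)$ are the \textit{injectivity radius} $i(M)$ and the \textit{diameter} $d(M)$.

Crittenden \cite{Cr} showed that in a simply connected symmetric space a geodesic minimizes up to its first conjugate point; see also Cheeger \cite{Ch}. Sakai \cite[Theorem 2.5]{Sa} reduced the cut locus of any compact symmetric space to that of a maximal flat torus, and Takeuchi \cite{Ta} used this to stratify it. Seco and Patr\~ao \cite{SP} have given short proofs of the theorems of Crittenden and Sakai, based on a description of all the geodesics between two points. For an irreducible space $M=\wtd M/\G$ with universal cover $\wtd M$, the main theorem of Yang \cite[Theorem 4.1]{Y} gives a finite description. Up to the isotropy action, $\mf S(o)$ is the part of the Cartan polyhedron that is at least as close to $0$ as to each vertex representing an element of $\G$. Yang computed injectivity radii and diameters from it, and Beyrer \cite{Be} applied it to antipodal sets.

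Our aim is a simpler proof of this theorem. The proof in \cite{Y} takes the distance function of $\wtd M$ from Crittenden's theorem, determines the points of $\wtd M$ fixed by the isotropy group, and then passes to the quotient. One can start instead from Sakai's theorem. That gives one inequality for each point of a lattice, and a further argument, for instance with the coroot lattice and the affine Weyl group, is needed to discard all but the vertices.

We avoid both routes by working in $M$ itself and computing the distance function, which is continuous, at interior points $x$ of the polyhedron only. A shortest geodesic to the corresponding point of $M$ has initial vector $x-v$, where every root takes an integer value on $v$. For each positive root $\g$ we have $0<(x,\g)<1$, while the absence of interior conjugate points gives $|(x-v,\g)|\le1$. So $(v,\g)$ is $0$ or $1$, and $v$ is a vertex.

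The ingredients are classical. Lemma \ref{cartan} is \'E.~Cartan's map $aK\mapsto a\sigma(a)^{-1}$, with $\sigma$ the involution, read in the adjoint representation; versions of it occur in \cite[\S3]{Y} and \cite[\S2]{SP}. Lemma \ref{jacobi} is the usual computation of Jacobi fields, as in \cite{Cr}. The device of choosing a regular end point, so that all geodesics to it lie in one torus and their conjugate points can be read from the roots, comes from Bott \cite{Bo} and Bott--Samelson \cite{BS}. What we contribute is the short deduction of Yang's theorem from these facts. We claim no priority for the statements themselves, and we have not been able to consult Part I of \cite{Ta}.

In Section 2 we list the textbook facts that we use and prove the two lemmas. In Section 3 we compute the distance function, and in Section 4 we deduce Yang's theorem (Theorem \ref{main}). Section 5 is not part of the proof. There we recover the formulas for $i(M)$ and $d(M)$, and we obtain the simply connected case as a consequence.

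\section{Some facts about geodesics and restricted roots}

Let $(\mf u,\theta,\langle,\rangle)$ be a reduced, compact and irreducible orthogonal involutive Lie algebra. Thus $\mf u$ is compact and semisimple, $\mf u=\mf k_0\oplus\mf p_*$ is the splitting into the $(+1)$- and $(-1)$-eigenspaces of the involution $\theta$, and $\langle,\rangle=-\epsilon(,)$ on $\mf p_*$. Here $\epsilon>0$ and $(,)$ is the Killing form of $\mf g=\mf u\otimes\mathbb C$. Let $M=U/K$ be any associated symmetric space: $U$ is compact and connected with Lie algebra $\mf u$, and $K$ is a closed subgroup, possibly disconnected, with Lie algebra $\mf k_0$. Put $o=eK$, identify $T_oM$ with $\mf p_*$, and write $\Exp:\mf p_*\to M$ for the Riemannian exponential map.

Choose a maximal abelian subspace $\mf h_{\mf p_*}$ of $\mf p_*$ and put $\mf a=\sqrt{-1}\,\mf h_{\mf p_*}$. For $x\in\mf a$ we abbreviate
\[
\hat x=\pi\sqrt{-1}\,x\in\mf h_{\mf p_*},\qquad\text{so that}\qquad|\hat x|^2=\pi^2\epsilon\,(x,x).
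\]
The proof of Theorem \ref{main} takes only the following facts from the literature.

\begin{itemize}
\item[(A)] We have $\Exp X=\exp(X)K$. The curvature tensor is parallel, and the Jacobi operator $Z\mapsto R(Z,X)X$ on $\mf p_*$ is $-(\ad X)^2$ (\cite{Hel}, Ch.~IV).

\item[(B)] We have $\mf g=\mf g_0\oplus\bigoplus_{\g\in\Sigma}\mf g_\g$, where $\mf g_0$ is the centralizer of $\mf a$, and $\ad x$ acts on $\mf g_\g\neq0$ as the scalar $(x,\g)$ for all $x\in\mf a$. The restricted roots form an irreducible, possibly non-reduced, root system $\Sigma\subset\mf a$. Let $\g_1,\dots,\g_l$ be simple roots and $\psi=\sum d_i\g_i$ the highest root. The $d_i$ are positive integers, and every positive root is $\sum c_i\g_i$ with $0\le c_i\le d_i$ (\cite{Hel}, Ch.~VII and X).

\item[(C)] Let $\overline C=\{x\in\mf a:(x,\g_i)\ge0\text{ for all }i\}$ be the closed Weyl chamber. Every vector of $\mf p_*$ equals $\Ad(k)\hat x$ for some $k\in K$ and $x\in\overline C$ (\cite{Hel}, Ch.~V, \S6 and Ch.~VII, \S2).

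\item[(D)] In a compact connected Riemannian manifold any two points are joined by a shortest geodesic. No interior point of such a geodesic is conjugate along it to the initial point (\cite{CE}, Ch.~1).
\end{itemize}

The \textit{Cartan polyhedron} is the simplex $\triangle=\{x\in\overline C:(x,\psi)\le1\}$. Its vertices are $0,e_1,\dots,e_l$, where $(e_j,\g_i)=\delta_{ij}/d_j$. By (B), for every $x\in\mf a$,
\begin{equation}\label{eigen}
e^{2\ad\hat x}\ \text{ acts as }1\text{ on }\mf g_0\text{ and as }e^{2\pi\sqrt{-1}\,(x,\g)}\text{ on }\mf g_\g.
\end{equation}

\begin{Lem}\label{cartan}
If $X,Y\in\mf p_*$ and $\Exp X=\Exp Y$, then $e^{2\ad X}=e^{2\ad Y}$.
\end{Lem}

\begin{proof}
By (A), $k=\exp(-Y)\exp(X)$ lies in $K$. So $\Ad(k)$ preserves $\mf k_0$ and its orthogonal complement $\mf p_*$ for the Killing form, and hence commutes with $\theta$. Therefore
\[
e^{-\ad Y}e^{\ad X}=\theta\,e^{-\ad Y}e^{\ad X}\,\theta=e^{\ad Y}e^{-\ad X}.
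\]
Multiply by $e^{\ad Y}$ on the left and by $e^{\ad X}$ on the right.
\end{proof}

\begin{Lem}\label{jacobi}
If $y\in\mf a$ and $\hat y\in\mf S(o)$, then $|(y,\g)|\le1$ for every $\g\in\Sigma$.
\end{Lem}

\begin{proof}
Put $c=|(y,\g)|$ and take $0\ne W\in\mf g_\g$. Since $\theta W\in\mf g_{-\g}$, the vector $W-\theta W\in\mf p_*\otimes\mathbb C$ is nonzero, and $-(\ad\hat y)^2$ multiplies it by $\pi^2c^2$. Its real or imaginary part is an eigenvector $Z\in\mf p_*$ with the same eigenvalue. Let $Z(t)$ be the parallel translate of $Z$ along $\Exp(t\hat y)$. By (A), $\sin(\pi ct)Z(t)$ is a Jacobi field. If $c>1$, it gives a conjugate point at $t=1/c\in(0,1)$, contrary to (D).
\end{proof}

\section{The distance function on the Cartan polyhedron}

Let $V$ be the set of vertices $v$ of $\triangle$ such that $\Exp\hat v=o$. It contains $0$.

\begin{Pro}\label{dist}
For every $x\in\triangle$,
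\begin{equation}\label{formula}
d(o,\Exp\hat x)=\min_{v\in V}|\hat x-\hat v|.
\end{equation}
\end{Pro}

\begin{proof}
Since $\mf a$ is abelian, (A) shows that for $x,y\in\mf a$,
\begin{equation}\label{shift}
\Exp\hat x=\Exp\hat y\iff\Exp(\hat x-\hat y)=o.
\end{equation}
Thus $\Exp\hat x=\Exp(\hat x-\hat v)$ for each $v\in V$, which gives ``$\le$'' in \eqref{formula}.

Both sides of \eqref{formula} are continuous in $x$, so it is enough to prove ``$\ge$'' when $x$ is an interior point of $\triangle$. In that case, by (B),
\begin{equation}\label{interior}
0<(x,\g)<1\qquad\text{for every positive root }\g.
\end{equation}
By (D) there is $Y\in\mf S(o)$ with $\Exp Y=\Exp\hat x$, and Lemma \ref{cartan} gives
\begin{equation}\label{equal}
e^{2\ad\hat x}=e^{2\ad Y}.
\end{equation}
The right side fixes $Y$. By \eqref{eigen} and \eqref{interior}, the fixed space of the left side is $\mf g_0$. So $Y$ commutes with $\mf h_{\mf p_*}$, and by maximality $Y=\hat y$ for some $y\in\mf a$.

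Put $v=x-y$ and let $\g$ be a positive root. Comparing the two sides of \eqref{equal} on $\mf g_\g$, we see that $(v,\g)$ is an integer. By \eqref{interior} and Lemma \ref{jacobi},
\[
-1<(x,\g)-(y,\g)<2.
\]
Hence $(v,\g)\in\{0,1\}$. In particular each $(v,\g_i)$ is $0$ or $1$, and $\sum d_i(v,\g_i)=(v,\psi)\le1$. So either $v=0$, or $v=e_j$ for some $j$ with $d_j=1$. Also $\Exp\hat v=o$ by \eqref{shift}. Therefore $v\in V$, and $d(o,\Exp\hat x)=|Y|=|\hat x-\hat v|$.
\end{proof}

\section{The cut locus of $\wtd M/\G$}

Let $\wtd U$ be the simply connected group with Lie algebra $\mf u$, and $\wtd K$ its connected subgroup with Lie algebra $\mf k_0$. Then $\wtd M=\wtd U/\wtd K$ is the simply connected space associated with $(\mf u,\theta,\langle,\rangle)$. We write $\wtd o$ for its base point and $\tExp$ for its exponential map.

We first recall how the quotients are defined. The set $Z_{\wtd M}(\wtd K)$ of points fixed by $\wtd K$ consists of the cosets $a\wtd K$ with $a$ in the normalizer of $\wtd K$, so it is a compact group. It is finite, because $\mf k_0$ is its own normalizer: if $X\in\mf p_*$ normalizes $\mf k_0$, then $[X,\mf k_0]=0$, so $(\ad X)^2=0$ and $(X,X)=0$, whence $X=0$. For a subgroup $\G\subset Z_{\wtd M}(\wtd K)$, the \textit{Clifford--Klein form} $M=\wtd M/\G$ is $U/K$ with $U=\wtd U$ and $K=\{a:a\wtd K\in\G\}$. (In \cite{Y} both groups are divided by a central subgroup, which changes neither $M$ nor $\Ad(K)$.)

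The projection $\wtd M\to M$ is a Riemannian covering. It sends $\tExp X$ to $\Exp X$, and its fibre over $o$ is $\G$. So the set $V$ of Section 3 is
\begin{equation}\label{V}
V=\{0\}\cup\{e_j:j\in J\},\qquad\text{where }J=\{j:\tExp\hat e_j\in\G\}.
\end{equation}

\begin{Nota}
Following \cite{Y}, put
\begin{align*}
P_\G&=\{x\in\triangle:(x,e_j)\le\tfrac12(e_j,e_j)\text{ for all }j\in J\},\\
P'_\G&=\{x\in P_\G:(x,\psi)=1,\text{ or }(x,e_j)=\tfrac12(e_j,e_j)\text{ for some }j\in J\}.
\end{align*}
We also put $F=\{\psi\}\cup\{2e_j/(e_j,e_j):j\in J\}$ and $N(x)=\max_{f\in F}(x,f)$. Then
\[
P_\G=\{x\in\overline C:N(x)\le1\},\qquad P'_\G=\{x\in\overline C:N(x)=1\}.
\]
\end{Nota}

Take $X\in\mf p_*$ and write it, in any way, as $X=\Ad(k)\hat x$ with $k\in K$ and $x\in\overline C$; this is possible by (C). Since $k$ acts as an isometry fixing $o$, the vector $X$ is minimizing exactly when $\hat x$ is. By Lemma \ref{jacobi} this requires $(x,\psi)\le1$, that is, $x\in\triangle$. For $x\in\triangle$, Proposition \ref{dist} and \eqref{V} show that $\hat x$ is minimizing exactly when $(x,x)\le(x-e_j,x-e_j)$ for all $j\in J$. This inequality says $(x,e_j)\le\frac12(e_j,e_j)$. Hence
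\begin{equation}\label{S}
X\in\mf S(o)\iff N(x)\le1.
\end{equation}
Applying \eqref{S} to $tX$ for $t\ge1$, and using $N(tx)=tN(x)$, we get
\begin{equation}\label{Cut}
X\in C(o)\iff N(x)=1.
\end{equation}

It remains to identify $C(o)$ with the boundary $\partial\mf S(o)$. The inclusion $C(o)\subset\partial\mf S(o)$ follows from the definition of $C(o)$. Conversely, the set $\Ad(K)\{\hat x:x\in\overline C,\ N(x)\ge1\}$ is closed, since $K$ is compact. By \eqref{S} it contains the complement of $\mf S(o)$, so it contains $\partial\mf S(o)$. A boundary point can therefore be written with $N(x)\ge1$. It also lies in the closed set $\mf S(o)$, so $N(x)=1$ by \eqref{S}, and it lies in $C(o)$ by \eqref{Cut}. We have proved the following theorem.

\begin{Thm}[Yang {\cite[Theorem 4.1]{Y}}]\label{main}
Let $\wtd M=\wtd U/\wtd K$ be the simply connected symmetric space of a reduced, compact and irreducible orthogonal involutive Lie algebra. For every subgroup $\G$ of $Z_{\wtd M}(\wtd K)$, the space $M=\wtd M/\G=U/K$ satisfies
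\[
\mf S(o)=\Ad(K)(\pi\sqrt{-1}\,P_\G),\qquad C(o)=\partial\mf S(o)=\Ad(K)(\pi\sqrt{-1}\,P'_\G).
\]
\end{Thm}

\section{Two corollaries}

We keep the notation of Section 4. The first corollary gives the formulas behind the tables of \cite{Y} (see (6.3) and Theorem 8.1 there).

\begin{Cor}
We have $d(M)=\pi\epsilon^{1/2}\max_{x\in P_\G}(x,x)^{1/2}$ and
\[
i(M)=\pi\epsilon^{1/2}\min\big\{(\psi,\psi)^{-1/2},\ \tfrac12(e_j,e_j)^{1/2}\ (j\in J)\big\}.
\]
\end{Cor}

\begin{proof}
The diameter is the greatest length of a vector in $\mf S(o)$, which gives the first formula. Let $f$ be a longest vector of $F$. By the Cauchy--Schwarz inequality, $N(x)=1$ implies $(x,x)\ge(f,f)^{-1}$. Equality holds at $x=f/(f,f)$, which lies in $P'_\G$ because $N(x)=1$ and $F\subset\overline C$. So $i(M)=\pi\epsilon^{1/2}(f,f)^{-1/2}$.
\end{proof}

The proof of Theorem \ref{main} did not need to know which vertices belong to $V$. To describe them we use one more textbook fact (\cite{BD}, Ch.~V, \S7). Let $\mf t\supset\mf h_{\mf p_*}$ be a maximal abelian subalgebra of $\mf u$, and $\Phi\subset\sqrt{-1}\,\mf t$ the root system of $\mf g$. If $z\in\sqrt{-1}\,\mf t$ and $\exp(2\pi\sqrt{-1}\,z)=e$ in the simply connected group $\wtd U$, then $z$ is an integer combination of the coroots $\alpha^\vee=2\alpha/(\alpha,\alpha)$, $\alpha\in\Phi$.

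\begin{Cor}
Every $j\in J$ has $d_j=1$, and $v\mapsto\tExp\hat v$ is a bijection from $V$ onto $\G$. In particular, taking $\G=\{\wtd o\}$, we get $\mf S(\wtd o)=\Ad(\wtd K)(\pi\sqrt{-1}\,\triangle)$.
\end{Cor}

\begin{proof}
If $j\in J$, then $e^{2\ad\hat e_j}=1$ by Lemma \ref{cartan}. So $1/d_j=(e_j,\g_j)$ is an integer, and $d_j=1$.

Let $p\in\G$. Applying (C), (D) and Lemma \ref{jacobi} to $\wtd M$, we can write $p=k\cdot\tExp\hat x$ with $k\in\wtd K$ and $x\in\triangle$. As $\wtd K$ fixes $p$, we have $p=\tExp\hat x$. Then $\Exp\hat x=o$, so $x\in V$ by Proposition \ref{dist}. The map is therefore onto.

Suppose that $v,v'\in V$ have the same image and that $z=v-v'\neq0$. Then $\exp\hat z$ lies in the connected group $\wtd K$, so it is fixed by the automorphism of $\wtd U$ with differential $\theta$. This gives $\exp(2\hat z)=e$. Write $z=\alpha_1^\vee+\dots+\alpha_m^\vee$ with $\alpha_i\in\Phi$ and $m\ge1$ as small as possible. Two coroots with negative inner product add up to a coroot or to $0$, so $(\alpha_i^\vee,\alpha_1)\ge0$ for all $i$. Hence $\ad z$ has the eigenvalue $(z,\alpha_1)\ge2$. But its nonzero eigenvalues are among the numbers $(v-v',\g)$, $\g\in\Sigma$, and these lie in $[-1,1]$ because $v,v'\in\triangle$. This contradiction shows that the map is injective.
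\end{proof}

\begin{Rem}
The last assertion of the corollary is Crittenden's theorem for irreducible compact spaces, in the form \cite[Theorem 2.2]{Y}. It is the starting point of the proof in \cite{Y}, whereas here it follows from Theorem \ref{main}.
\end{Rem}

\begin{thebibliography}{99}
\bibitem{Be} J. Beyrer: \textit{A complete description of the antipodal set of most symmetric spaces of compact type}, arXiv:1603.08816.
\bibitem{Bo} R. Bott: \textit{An application of the Morse theory to the topology of Lie-groups}, Bull. Soc. Math. France \textbf{84} (1956), 251--281.
\bibitem{BS} R. Bott and H. Samelson: \textit{Applications of the theory of Morse to symmetric spaces}, Amer. J. Math. \textbf{80} (1958), 964--1029.
\bibitem{BD} T. Br\"ocker and T. tom Dieck: Representations of Compact Lie Groups, Springer, 1985.
\bibitem{Ch} J. Cheeger: \textit{Pinching theorems for a certain class of Riemannian manifolds}, Amer. J. Math. \textbf{91} (1969), 807--834.
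\bibitem{CE} J. Cheeger and D. Ebin: Comparison Theorems in Riemannian Geometry, North-Holland, 1975.
\bibitem{Cr} R. Crittenden: \textit{Minimum and conjugate points in symmetric spaces}, Canad. J. Math. \textbf{14} (1962), 320--328.
\bibitem{Hel} S. Helgason: Differential Geometry, Lie Groups, and Symmetric Spaces, Academic Press, 1978.
\bibitem{Sa} T. Sakai: \textit{On cut loci of compact symmetric spaces}, Hokkaido Math. J. \textbf{6} (1977), 136--161.
\bibitem{SP} L. Seco and M. Patr\~ao: \textit{Counting geodesics on compact symmetric spaces}, Monatsh. Math. \textbf{204} (2024), 281--310; arXiv:2204.11984.
\bibitem{Ta} M. Takeuchi: \textit{On conjugate loci and cut loci of compact symmetric spaces I, II}, Tsukuba J. Math. \textbf{2} (1978), 35--68; \textbf{3} (1979), 1--29.
\bibitem{Y} L. Yang: \textit{Injectivity radius for non-simply connected symmetric spaces via Cartan polyhedron}, Osaka J. Math. \textbf{45} (2008), 511--540; arXiv:math/0703521 (whose numbering we follow).
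\end{thebibliography}

\end{document}
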